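\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\e}{{\rm e}}
\newcommand{\finish}{\hfill\rule{3mm}{3mm}}

\begin{document}
\title{On Li's extension of Myers' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h$ be a smooth function on a complete Riemannian manifold $(M,g)$, and
suppose that the lowest eigenvalue $\rho^h$ of $\Ric-2\Hess h$ is bounded
below. X.-M. Li proved that $M$ has finite $h$-volume and finite fundamental
group if the Feynman--Kac potential of the function $1$ for $\Delta^h-\rho^h$
is locally bounded. We give an elementary proof. The potential supplies a
function $u\ge1$ with $(\Delta^h-\rho^h)u\le-1$. By Bochner's formula, the
distance function $r$ of the metric $u^2g$ then satisfies $\Delta^hr\le-1$ far
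from the origin, and one integration in polar coordinates bounds the volume.
\end{abstract}

By Myers' theorem \cite{My}, a positive lower bound for the Ricci curvature of
a complete manifold forces its fundamental group to be finite. Elworthy and
Rosenberg \cite{ER} and Rosenberg and Yang \cite{RY} studied what survives when
some negative curvature is present. Li \cite{Li} found a criterion which covers
weighted and noncompact manifolds as well; it is Theorem~\ref{th:1} below. Her
proof, which follows Bakry \cite{Ba}, is the only one we know of in this
generality. It rests on several global results: the commutation of $d$ with the
heat semigroups on functions and on one-forms, the representation of the second
semigroup by a covariant equation along Brownian paths, and the convergence of
the first to an $L^2$ harmonic function. We need none of these. Once the
hypothesis is rewritten as a differential inequality, our proof uses only
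Bochner's formula and polar coordinates.

Our model is the argument of Morgan \cite{Mo} and of Wei and Wylie \cite{WW}
for the case of a constant positive lower bound. Using a positive supersolution
as a conformal factor is an old device, found in Fischer-Colbrie \cite{FC} and
Shen and Ye \cite{SY}; see \cite{CMMR} for its history, and \cite{TZ,SWZ} for
Laplacian comparisons obtained from it. Closest in method is the work of Hong
and Wang \cite{HW}, who derive the spectral Myers theorem of Antonelli and Xu
\cite{AX} from a Riccati formula for a weighted radial Jacobian. In Li's
setting both the weight and the supersolution may be unbounded, and there is no
diameter estimate. What we add is the observation that her potential gives a
complete conformal metric whose distance function is a Lyapunov function, as in
Khasminskii's test for positive recurrence \cite{Kh}.

\vskip 20pt

Throughout, $(M,g)$ is a complete connected Riemannian manifold and $h$ is a
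smooth function on it. Norms, gradients and Hessians always refer to $g$. The
$h$-volume is the measure $d\mu=\e^{2h}dx$, and
$\Delta^hf=\Delta f+2\langle\nabla h,\nabla f\rangle$ is the divergence of
$\nabla f$ with respect to $\mu$. The function
$$\rho^h(x)=\inf_{|v|=1}\big(\Ric_x(v,v)-2(\Hess h)_x(v,v)\big)$$
is continuous. Bochner's formula for $\Delta^h$ (see e.g. \cite{WW}) gives,
wherever $f$ is smooth,
\begin{equation}\label{eq:bochner}
\tfrac12\Delta^h|\nabla f|^2\ \ge\ |\Hess f|^2
+\langle\nabla f,\nabla\Delta^hf\rangle+\rho^h|\nabla f|^2 .
\end{equation}

Let $x_t$ be the diffusion with generator $\frac12\Delta^h$. For $V$ continuous
and bounded below put
$$P_t^Vf(x)=E_x\Big[f(x_t)\,\e^{-\frac12\int_0^tV(x_s)ds}\Big].$$
The expectation is taken over the paths alive at time $t$, so we need no
theorem on non-explosion. The Feynman--Kac formula says that $P_t^V$ is a
self-adjoint semigroup on $L^2(\mu)$ whose generator equals
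$\frac12(\Delta^h-V)$ on $C_K^\infty$, the smooth functions of compact support.
See e.g. \cite[\S6.1]{FOT}. Hence for $\phi\in C_K^\infty$,
\begin{equation}\label{eq:fk}
\int_M\phi\,(1-P_T^V1)\,d\mu
=\tfrac12\int_0^T\!\!\int_M(V\phi-\Delta^h\phi)\,P_t^V1\,d\mu\,dt .
\end{equation}
Indeed, this holds with the indicator function of a ball in place of $1$, and
dominated convergence applies as the ball grows. The potential in Li's theorem
is
$$U1(x)=\int_0^\infty P_t^{\rho^h}1(x)\,dt .$$

\begin{theorem}[Li]\label{th:1}
Assume that $\Ric-2\Hess h$ is bounded below on the complete manifold $M$, and
that $U1$ is bounded on every compact set. Then $\int_M\e^{2h}dx<\infty$ and
$\pi_1(M)$ is finite.
\end{theorem}

\noindent
{\bf Proof:} We first find a smooth function $u$ with
\begin{equation}\label{eq:u}
u\ge1,\qquad \Delta^hu-\rho^hu\le-1 .
\end{equation}
Since $\rho^h$ need not be smooth, we approximate it. Using partitions of
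unity, choose a continuous $b>0$ with $U1\le b$, and then a smooth $V$ with
$\rho^h\le V\le\rho^h+1/b$. Let $w=\int_0^\infty P_t^V1\,dt$, so that
$0\le w\le U1\le b$. For $\phi\in C_K^\infty$ the function
$T\mapsto\int|\phi|P_T^V1\,d\mu$ is integrable on $(0,\infty)$, so it tends to
zero along some sequence $T_j\to\infty$. Passing to the limit in
(\ref{eq:fk}) shows that $(V-\Delta^h)w=2$ in the sense of distributions. By
elliptic regularity $w$ is smooth after a change on a null set, and then
$$(\rho^h-\Delta^h)w=2-(V-\rho^h)w\ge1 .$$
If $k\ge0$ is a constant with $\rho^h\ge-k$, then $u=1+(k+1)w$ satisfies
(\ref{eq:u}).

\medskip

The metric $u^2g$ is complete, because $u\ge1$. Fix $o\in M$, and let $r$ and
$\ell$ be the distances from $o$ for $u^2g$ and for $g$ respectively. We use
the geodesic polar coordinates $(r,\theta)$ of $u^2g$. Thus $\theta$ lies in
the unit sphere $S$ at $o$, and $0<r<c(\theta)$, where $c(\theta)\le\infty$ is
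the distance to the cut point. These coordinates cover an open set of full
measure on which $r$ is smooth, and all computations take place in this set.
There $d\mu=J\,dr\,d\theta$ with $J>0$ smooth. As $J$ is the Jacobian of a
smooth map defined on all of $(0,\infty)\times S$, it is bounded on each sphere
$\{r=R\}$. See e.g. \cite[Chapter III]{Ch}. Gauss' lemma gives
$\nabla r=u^2\partial_r$, so
\begin{equation}\label{eq:polar}
|\nabla r|=u,\qquad |\partial_r|=\frac1u,\qquad
J\,\Delta^hr=\partial_r(u^2J).
\end{equation}

Take $f=r$ in (\ref{eq:bochner}):
$$u\Delta^hu+|\nabla u|^2\ \ge\ |\Hess r|^2+u^2\,\partial_r\Delta^hr
+\rho^hu^2 .$$
Differentiating $u=|\nabla r|$ gives $du=\Hess r\,(\nabla r/u,\,\cdot\,)$, and
hence Kato's inequality $|\nabla u|\le|\Hess r|$. Together with (\ref{eq:u})
this leaves
$$\partial_r\Delta^hr\ \le\ \frac{\Delta^hu-\rho^hu}{u}\ \le\ -\frac1u
\ =\ -|\partial_r| .$$
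In words, along a radial geodesic $\Delta^hr$ drops by at least the $g$-length
travelled. Fix $\varepsilon>0$ less than the injectivity radius of $u^2g$ at
$o$. If $r(x)\ge\varepsilon$, the radial geodesic from $o$ to $x$ has
$g$-length at least $\ell(x)$, of which at most $\varepsilon$ lies in
$\{r\le\varepsilon\}$. So with
$C=\varepsilon+\max_{\{r=\varepsilon\}}\Delta^hr$ we have
\begin{equation}\label{eq:drift}
\Delta^hr\le C-\ell\qquad\hbox{for } r\ge\varepsilon .
\end{equation}

The set $\{\ell\le C+1\}$ is compact, so it lies in $\{r<R\}$ for some
$R>\varepsilon$. For $r\ge R$ we then have $\Delta^hr\le-1$, which by
(\ref{eq:polar}) reads $J\le-\partial_r(u^2J)$. Integrating, and using
$u^2J>0$ to discard the term at the upper limit,
\begin{equation}\label{eq:volume}
\mu\{r>R\}=\int_{\{c>R\}}\int_R^{c(\theta)}J\,dr\,d\theta
\ \le\int_{\{c>R\}}(u^2J)(R,\theta)\,d\theta<\infty .
\end{equation}
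Since $\{r\le R\}$ is compact, $\mu(M)<\infty$.

\medskip

Finally, lift $g$, $h$ and $u$ to the universal cover $\tilde M$. It is
complete and (\ref{eq:u}) still holds, so $\tilde M$ too has finite $h$-volume.
Over a small ball $B\subset M$ lie $|\pi_1(M)|$ disjoint copies of $B$, each of
$h$-volume $\mu(B)>0$. Therefore $\pi_1(M)$ is finite. \finish

\bigskip

After its first paragraph the proof uses only completeness and (\ref{eq:u}).
It also yields a first moment:

\begin{corollary}\label{cor:moment}
Suppose that the complete manifold $M$ carries a smooth function $u$ satisfying
$(\ref{eq:u})$, as it does under the hypotheses of Theorem~\ref{th:1}. Then
$\pi_1(M)$ is finite and $\int_M(1+\ell)\,d\mu<\infty$.
\end{corollary}

\noindent
{\bf Proof:} Only the integrability of $\ell$ remains to be shown. For $r\ge R$,
(\ref{eq:polar}) and (\ref{eq:drift}) give $0\le(\ell-C)J\le-\partial_r(u^2J)$.
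Integrate as in (\ref{eq:volume}). \finish

\bigskip

No higher power of $\ell$ can be used here. On $M=\mathbb R$ take
$\e^{2h}=(1+x^2)^{-a}$ with $a>1$. Then $(\Delta^h-\rho^h)f=(f'+2h'f)'$, which
equals $-2(a-1)$ for $f=1+x^2$. So a large multiple of $1+x^2$ satisfies
(\ref{eq:u}), while $\int|x|^p\,d\mu=\infty$ for $p\ge2a-1$.

\bigskip

Li's result for compact manifolds \cite[Corollary 3]{Li} now follows with no
probability at all:

\begin{corollary}[Li]
If $M$ is compact and $\Delta^h-\rho^h<0$ on $L^2(\mu)$, then $\pi_1(M)$ is
finite.
\end{corollary}

\noindent
{\bf Proof:} Choose a smooth $V\le\rho^h$, uniformly so close to $\rho^h$ that
the lowest eigenvalue $\lambda$ of $V-\Delta^h$ is still positive. It has a
smooth positive eigenfunction $\psi$, and
$(\Delta^h-\rho^h)\psi\le-\lambda\psi$. A large multiple of $\psi$ satisfies
(\ref{eq:u}), and Corollary~\ref{cor:moment} applies. \finish

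\begin{thebibliography}{99}

\bibitem{AX} G. Antonelli and K. Xu, New spectral Bishop--Gromov and
Bonnet--Myers theorems and applications to isoperimetry, arXiv:2405.08918.

\bibitem{Ba} D. Bakry, Un crit\`ere de non-explosion pour certaines diffusions
sur une vari\'et\'e riemannienne compl\`ete, {\it C. R. Acad. Sci. Paris
S\'er. I Math.} 303 (1986), 23--26.

\bibitem{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, Criticality,
splitting theorems under spectral Ricci bounds and the topology of stable
minimal hypersurfaces, arXiv:2412.12631.

\bibitem{Ch} I. Chavel, {\it Riemannian geometry: a modern introduction},
2nd ed., Cambridge University Press, 2006.

\bibitem{ER} K. D. Elworthy and S. Rosenberg, Manifolds with wells of negative
curvature, {\it Invent. Math.} 103 (1991), 471--495.

\bibitem{FC} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse
index in three manifolds, {\it Invent. Math.} 82 (1985), 121--132.

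\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet forms and
symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{HW} H. Hong and G. Wang, Mixed radial volume comparison under spectral
Ricci bounds, arXiv:2609.02430.

\bibitem{Kh} R. Khasminskii, {\it Stochastic stability of differential
equations}, 2nd ed., Springer, 2012.

\bibitem{Li} X.-M. Li, On extensions of Myers' theorem, {\it Bull. London Math.
Soc.} 27 (1995), 392--396; arXiv:1911.07325.

\bibitem{Mo} F. Morgan, Manifolds with density, {\it Notices Amer. Math. Soc.}
52 (2005), 853--858.

\bibitem{My} S. B. Myers, Riemannian manifolds with positive mean curvature,
{\it Duke Math. J.} 8 (1941), 401--404.

\bibitem{RY} S. Rosenberg and D. Yang, Bounds on the fundamental group of a
manifold with almost nonnegative Ricci curvature, {\it J. Math. Soc. Japan} 46
(1994), 267--287.

\bibitem{SY} Y. Shen and R. Ye, On the geometry and topology of manifolds of
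positive bi-Ricci curvature, arXiv:dg-ga/9708014.

\bibitem{SWZ} Y. Sun, C. Wang and G. Zhu, Warped product splitting under
spectral Ricci curvature, arXiv:2611.40893.

\bibitem{TZ} G. Tian, Q. S. Zhang, Z. Zhang, M. Zhu and X. Zhu, Laplace
comparison on K\"ahler Ricci flow and convergence, arXiv:2509.14820.

\bibitem{WW} G. Wei and W. Wylie, Comparison geometry for the Bakry--Emery
Ricci tensor, {\it J. Differential Geom.} 83 (2009), 377--405; arXiv:0706.1120.

\end{thebibliography}

\end{document}
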